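\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The critical coupling of the Chern-Simons model]{The critical coupling of the Chern-Simons model with random vortices on tori and lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical coupling of the self-dual Chern-Simons equation for typical configurations of many vortices. For $N$ independent uniform vortices on a flat torus $X$, or on a sufficiently large two-dimensional discrete torus, it is $(16\pi+o(1))N\log N/|X|$. This is $\log N$ times the lower bound of Caffarelli-Yang and Huang-Lin-Yau. On $\Z^n$, $n\geqslant2$, with independent identically distributed multiplicities, the critical coupling is $16\pi$ times the largest possible multiplicity, however small the vortex density is.
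\end{abstract}
\maketitle

\section{Introduction}

The self-dual Chern-Simons model of \cite{HKP90,JW90} describes vortices that carry both electric charge and magnetic flux. Its solutions with vortices $p_1,\ldots,p_N$, repeated according to multiplicity, are given by the equation
\begin{equation}\label{CS}
\Delta u=\lambda e^u(e^u-1)+4\pi\sum_{j=1}^N\delta_{p_j},
\end{equation}
where $\lambda>0$ is the coupling and $e^u$ is the squared modulus of the Higgs field. It is the counterpart of the Abelian Higgs equation
\begin{equation}\label{AH}
\Delta u=\lambda(e^u-1)+4\pi\sum_{j=1}^N\delta_{p_j}.
\end{equation}

In $\R^2$, the equation \eqref{CS} is solvable for every $\lambda$ and every finite set of vortices \cite{Wan91,SY95}. On a flat torus $X$ of area $|X|$ there is an obstruction. For \eqref{AH} it is completely understood: a solution exists if and only if $\lambda|X|>4\pi N$, wherever the vortices are \cite{Bra90,WY92}. For \eqref{CS}, Caffarelli and Yang \cite{CY95} proved that there is a \emph{critical coupling}
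\begin{equation}\label{CY}
\lambda_c=\lambda_c(p_1,\ldots,p_N)\geqslant\frac{16\pi N}{|X|}
\end{equation}
such that solutions exist for $\lambda>\lambda_c$ and do not exist for $\lambda<\lambda_c$. Tarantello \cite{Tar96} obtained a solution at $\lambda_c$ and a second solution above it. Much later work describes the solutions as $\lambda\to\infty$ with $N$ fixed, see e.g. \cite{PEFM15,LY17,LZ26}. These results do not determine $\lambda_c$. As far as we know, its size for a typical configuration of many vortices has not been found before.

The same question arises on graphs. Huang, Lin and Yau \cite{HLY20} proved that a critical coupling satisfying \eqref{CY} exists on every connected finite graph, with $|X|$ the number of vertices; see also \cite{HS22}. Hua, Huang and Wang \cite{HHW23} showed that the obstruction disappears on $\Z^n$, $n\geqslant2$: for finitely many vortices there is a topological solution for every $\lambda>0$. Extensions to related equations, again with finitely many vortices, are given in \cite{HK24,Liu25}. Between these two situations lies the case in which the number of vortices grows with the volume. This is the subject of the present paper.

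On $\Z^n$ and on the discrete torus $(\Z/L\Z)^n$ we use $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, and $\delta_p$ is the indicator function of $p$. Our main result is the following.

\begin{theorem}\label{main1}
Let $X$ be a fixed flat two-dimensional torus, or let $X=(\Z/L\Z)^2$ with $L=L(N)$ and $N\log N=o(L^2)$. Let $p_1,\ldots,p_N$ be independent and uniformly distributed on $X$. Then, as $N\to\infty$,
$$\frac{|X|\,\lambda_c(p_1,\ldots,p_N)}{N\log N}\longrightarrow16\pi\quad\text{in probability}.$$
More precisely, fix $\beta>0$ and let $\lambda=\beta N\log N/|X|$.
\begin{enumerate}[(a)]
\item If $\beta>16\pi$, the probability that \eqref{CS} has no solution is $N^{1-\frac{\beta}{16\pi}+o(1)}$.
\item If $\beta<16\pi$, the probability that \eqref{CS} has a solution tends to zero faster than every power of $N$.
\end{enumerate}
\end{theorem}

The logarithm is caused by disorder. If $N=m^2$ vortices are placed periodically on a flat torus, rescaling a one-vortex solution gives $\lambda_c=O(N)$. The constant $16\pi$ also has a different origin from the one in \eqref{CY}, which comes from the maximum of $e^u(1-e^u)$. Here it comes from the integral of this function and the isoperimetric inequality.

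Theorem \ref{main1} shows that at any fixed coupling and density, a large random system has no solution. The next theorem is the infinite-volume form of this fact. It shows that the existence theorem of \cite{HHW23} fails for random vortices of arbitrarily small positive density. We consider solutions $u\leqslant0$, a condition satisfied by all topological and all periodic solutions.

\begin{theorem}\label{main2}
\begin{enumerate}[(a)]
\item Let $n\geqslant2$. Place $\nu_x$ vortices at each $x\in\Z^n$, where the $\nu_x$ are independent, identically distributed and not almost surely zero. Let $\nu_*\leqslant\infty$ be their essential supremum. If $\lambda\geqslant16\pi\nu_*$, then almost surely \eqref{CS} has a nonpositive solution. If $\lambda<16\pi\nu_*$, then almost surely it has none.
\item If the vortices form a Poisson process of positive constant intensity in $\R^2$, then for each $\lambda>0$ almost surely \eqref{CS} has no nonpositive solution.
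\end{enumerate}
\end{theorem}

At fixed coupling we also find, up to constants, the density that a discrete torus of any dimension can carry.

\begin{theorem}\label{main3}
Fix $n\geqslant2$ and $\lambda>0$, and take $N$ independent uniform vortices on $(\Z/L\Z)^n$. There are constants $0<c_*<C_*$, depending only on $n$ and $\lambda$, such that as $L\to\infty$ the probability that \eqref{CS} has a solution tends to $1$ if $N/L^n\leqslant c_*(\log L)^{-\frac1{n-1}}$, and to $0$ if $N/L^n\geqslant C_*(\log L)^{-\frac1{n-1}}$.
\end{theorem}

We first explain Theorem \ref{main1} heuristically. Rescale so that $\lambda=1$, and let $1/R$ be the density of vortices, so that $R=\beta\log N$. A cluster of $k$ vortices creates a droplet in which $e^u$ is almost zero. The nonlinearity acts only along the edge of the droplet, where it absorbs one unit of flux per unit length. Hence the perimeter is about $4\pi k$ and the area is at most about $4\pi k^2$. Each additional vortex enlarges the droplet enough to capture at most $8\pi k/R$ new vortices on average. Beyond $k=R/8\pi$ a round droplet therefore grows by itself and swallows the torus. The probability of reaching this size is roughly $e^{-I}$, where
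$$I=\int_0^{R/8\pi}\Big(\log\frac R{8\pi k}-1+\frac{8\pi k}R\Big)dk=\frac R{16\pi}.$$
There are about $N$ places where this can happen, so the threshold is $R=16\pi\log N$.

To prove non-existence, we alternate a Green's function estimate with a sliding barrier. This shows that a suitable local arrangement of vortices forces $u\equiv-\infty$. The main difficulty is existence, since droplets may have any shape and may grow by merging. We run the monotone iteration in continuous time and prove the sharp area bound for every group of droplets at every time. If there is no solution, the history of the mergers yields an ordered list of vortices such that, for each $m$, a large neighbourhood of the first $m$ has area at most about $4\pi m^2$. One exponential moment then bounds the probability of such a list.

Several ideas come from earlier work. The monotone iteration is that of \cite{SY95,CY95}. It was combined with an isoperimetric inequality, for a qualitative bound, in \cite{HHW23}. Our area bound localizes the Bogomol'nyi energy identity and uses the coarea argument of Modica and Mortola, see \cite{Mod87}. The barrier is a deformation of the domain wall in \cite{JLW90}, and it is moved by the sliding method \cite{BN91}. Lemma \ref{nondeg}(b) adapts the non-degeneracy argument for the obstacle problem \cite{Caf98}. Critical droplets, and the device of finding a droplet of intermediate size, come from the work of Aizenman and Lebowitz \cite{AL88} on bootstrap percolation. Theorem \ref{main1} is an analogue of Holroyd's sharp threshold \cite{Hol03} for that model, although we do not use his hierarchies.

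Section \ref{sec2} fixes the notation and constructs the monotone family. Sections \ref{sec3} and \ref{sec4} prove the two halves of Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{The setting}
We multiply all lengths by $\sqrt\lambda$ and keep the letter $X$ for the rescaled space. If $X$ is $\R^2$ or a flat torus, we put $h=0$ and $n=2$. Otherwise $X$ is $h\Z^n$ or $(h\Z/hL\Z)^n$ with $h=\sqrt\lambda$, and from now on
$$\Delta u(x)=h^{-2}\sum_{y\sim x}(u(y)-u(x)),\qquad\delta_p=h^{-2}\one_{\{p\}}.$$
In all cases \eqref{CS} becomes
\begin{equation}\label{eq}
\Delta u+f(u)=4\pi\sum_j\delta_{p_j},\qquad f(t)=e^t(1-e^t).
\end{equation}
For $t\leqslant0$ we have $0\leqslant f(t)\leqslant\min\{\frac14,e^t\}$ and $|f'(t)|\leqslant1$. When $h=0$, a solution is smooth away from the vortices, and $u-2\nu\log|x-p|$ is bounded near a vortex $p$ of multiplicity $\nu$. On a compact $X$ every solution is nonpositive by the maximum principle.

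Let $T\supset X$ be the ambient flat torus or Euclidean space. For $A\subset T$ we write $|A|$ for its Lebesgue measure, $A^{(s)}$ for its closed $s$-neighbourhood, and $\mu(A)$ for the number of vortices in $A$. We produce random vortices by sampling points $p\in T$ and placing a vortex at the nearest point $\hat p\in X$. In the situation of Theorem \ref{main1},
\begin{equation}\label{scal}
|T|=\beta N\log N,\qquad h\to0\ \text{ or }\ h=0,
\end{equation}
and the injectivity radius of $T$ is at least $c\sqrt N$.

The constants $c,C>0$ may change from line to line. When $n=2$ and $h$ is small, all constants and all thresholds implicit in the word ``large'' are independent of $h$. In the proofs of Theorems \ref{main2} and \ref{main3} they may depend on $h$.

\subsection{Green's functions and Poisson processes}
Let $X$ be $\R^2$ or $h\Z^n$, and let $B_r=\{|x|\leqslant r\}$. Let $G_r(\cdot,p)$ solve $-\Delta G_r=\delta_p$ in $B_r$ and vanish outside. Let $G$ be the Green's function of the unit disc in $\R^2$, extended by zero. We use two standard facts.
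\begin{itemize}
\item[(G1)] For large $r$, we have $G_r(x,p)\geqslant cr^{2-n}$ for $x,p\in X\cap B_{r/2}$.
\item[(G2)] Let $n=2$ and fix $\delta,M>0$. As $r\to\infty$,
$$G_r(x,\hat p)\geqslant\min\{G(x/r,p/r),M\}-o(1),$$
uniformly in $h\leqslant1$, $x\in X\cap B_{(1-\delta)r}$ and $p\in\R^2$.
\end{itemize}
On lattices they follow from the asymptotics of the fundamental solution and the maximum principle, see \cite[Chapters 4 and 6]{LL10}.

\begin{lemma}\label{lin}
Let $r\geqslant h$. If $u\leqslant0$ solves \eqref{eq} and $f(u)\leqslant F$ on $B_r$, then
$$u\leqslant Fr^2-4\pi\sum_jG_r(\cdot,p_j)\quad\text{on }B_r.$$
\end{lemma}

\begin{proof}
The function $u+4\pi\sum_jG_r(\cdot,p_j)-\frac F{2n}((r+h)^2-|x|^2)$ is subharmonic in $B_r$ and nonpositive on its boundary.
\end{proof}

Let $\Pi$ be a Poisson process of constant intensity $\rho=1/R$, with law $\PP$, and let $\Pi(A)$ be its number of points in $A$. For bounded, compactly supported $\theta$ we have
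\begin{equation}\label{laplace}
\EE\exp\sum_{p\in\Pi}\theta(p)=\exp\Big(\rho\int(e^\theta-1)\Big),
\end{equation}
see \cite{LP17}. Let $\QQ$ be the law of the Poisson process with an intensity $\tilde\rho(y)\geqslant\rho$ that equals $\rho$ outside a compact set. Its relative entropy is $\Ent=\int(\tilde\rho\log(\tilde\rho/\rho)-\tilde\rho+\rho)$. Jensen's inequality on an event $A$ and on its complement gives
\begin{equation}\label{ent}
\PP(A)\geqslant\exp\Big(-\frac{\Ent+\log2}{\QQ(A)}\Big).
\end{equation}

Finally, take an infinite sequence of independent uniform points on a torus. Its first $N$ points can be compared with initial segments of Poisson length. Thus, outside an event of probability $e^{-c(\epsilon)N}$, they contain a Poisson process of intensity $(1-\epsilon)N/|T|$ and are contained in one of intensity $(1+\epsilon)N/|T|$.

\subsection{A monotone family of supersolutions}
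Let $u_0=0$, and for integers $k\geqslant0$ define
\begin{equation}\label{iter}
(1-\Delta)u_{k+1}=u_k+f(u_k)-4\pi\sum_j\delta_{p_j}.
\end{equation}
For $t=k+\theta$ with $0<\theta<1$, put $u_t=(1-\theta)u_k+\theta u_{k+1}$.

\begin{lemma}\label{flow}
Let $X$ be compact. The functions $u_t\leqslant0$ are nonincreasing in $t$, and
\begin{equation}\label{super}
\Delta u_t+f(u_t)\leqslant4\pi\sum_j\delta_{p_j}.
\end{equation}
If \eqref{eq} has no solution, then $\sup_Xu_t\to-\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The operator $(1-\Delta)^{-1}$ preserves order, and $t+f(t)$ is nondecreasing for $t\leqslant0$. Hence $0=u_0\geqslant u_1\geqslant\cdots$. Suppose that \eqref{super} holds for $t=k$, as it does for $k=0$. For $t=k+\theta$ with $0\leqslant\theta\leqslant1$, we get from \eqref{iter}
$$\Delta u_t+f(u_t)-4\pi\sum_j\delta_{p_j}\leqslant\theta(u_{k+1}-u_k)+f(u_t)-f(u_k)\leqslant0,$$
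since $|f'|\leqslant1$. This proves \eqref{super} by induction.

If the means $\bar u_k$ of $u_k$ are bounded, then $u_k$ converges in $L^1$ and the limit solves \eqref{eq}. Otherwise $\bar u_k\to-\infty$. The kernel of $(1-\Delta)^{-1}$ has a positive minimum, so
$$u_{k+1}\leqslant(1-\Delta)^{-1}(u_k+\tfrac14)\leqslant c\,\bar u_k+\tfrac14\to-\infty.\qedhere$$
\end{proof}

Suppose that $h=0$, $t>0$ and the vortices are distinct. By elliptic regularity, $u_t$ is smooth away from the vortices, and $u_t-2\min\{t,1\}\log|x-p_j|$ is $C^1$ near $p_j$. Moreover $e^{u_t(x)}$ is jointly continuous for $t>0$ and $x\in X$.

\section{Non-existence theorems for the Chern-Simons equation}\label{sec3}

In this section $X$ is $\R^2$ or $h\Z^n$, and $u\leqslant0$ is a solution of \eqref{eq} with a locally finite set of vortices. A solution on a torus is treated by lifting it periodically. We consider the property
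$$H(r):\qquad u\leqslant-2\log r\quad\text{on }B_r.$$
It implies $f(u)\leqslant r^{-2}$ on $B_r$. It cannot hold for arbitrarily large $r$, since $u\not\equiv-\infty$.

\subsection{The growth of a droplet}
Put
$$\sigma_\tau(r)=\frac\tau{n-1}\Big(1-\Big(\frac\tau r\Big)^{n-1}\Big).$$
This function increases in $r$, vanishes at $r=\tau$, and decreases in $\tau$ for $\tau\geqslant r$.

\begin{lemma}\label{wall}
Let $\kappa>1$. Assume either that $h$ is small in terms of $n$ and $\kappa$, or that $h>0$ and $\kappa$ is large in terms of $n$ and $h$. Let $a$ be large and $a\leqslant b\leqslant4a$. If $u<\kappa\sigma_b(a-h)$ on $B_a$, then
$$u(x)\leqslant\kappa\sigma_b(|x|)+\log\frac\kappa{\kappa-1}\quad\text{for }a\leqslant|x|\leqslant b.$$
\end{lemma}

\begin{proof}
Let $\psi(s)=\log\kappa-\log(1+(\kappa-1)e^{-\kappa s})$. Then $\psi$ is increasing and concave, $\psi(0)=0$, $\psi'=\kappa-e^\psi$, and
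\begin{equation}\label{psi}
\kappa s\leqslant\psi(s)\leqslant\kappa s+\log\frac\kappa{\kappa-1}\quad\text{for }s\leqslant0.
\end{equation}
Put $w_\tau(x)=\psi(\sigma_\tau(|x|))$. We claim that, for large $\tau$,
\begin{equation}\label{strict}
\Delta w_\tau+f(w_\tau)<0\quad\text{where }\tau/4\leqslant|x|\leqslant\tau.
\end{equation}
Write $\Delta_0$ for the Euclidean Laplacian. In this region $|\nabla\sigma_\tau|\geqslant1$ and $\Delta_0\sigma_\tau=-\tau^n/|x|^{n+1}\leqslant-1/\tau$. Also $\psi'\geqslant\kappa-1$ and $\psi''=-f(\psi)-(\kappa-1)e^\psi$. Hence
$$\Delta_0w_\tau+f(w_\tau)\leqslant-(\kappa-1)(e^{w_\tau}+\tau^{-1}).$$
Since $|\psi''|+|\psi'''|\leqslant Ce^\psi$, Taylor's formula gives $|\Delta w_\tau-\Delta_0w_\tau|\leqslant Ch(e^{w_\tau}+\tau^{-2})$ for $h\leqslant1$, with $C=C(n,\kappa)$. This proves \eqref{strict} for small $h$.

Now fix $h>0$ and put $d=h/(4\sqrt n)$. For large $\tau$ we have $\Delta\sigma_\tau(x)\leqslant0$, and $\sigma_\tau$ increases by some $d'\geqslant2d$ from $x$ to one of its neighbours. For $s\leqslant0$, concavity gives
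$$\psi(s+d')-\psi(s)-d'\psi'(s)=-\int_0^{d'}\big(e^{\psi(s+\xi)}-e^{\psi(s)}\big)d\xi\leqslant-d\,(e^{\psi(d)}-1)e^{\psi(s)}.$$
The corresponding remainders at the other neighbours are nonpositive. Thus $\Delta w_\tau\leqslant-h^{-2}d(e^{\psi(d)}-1)e^{w_\tau}$. As $\psi(d)\to\infty$ when $\kappa\to\infty$, this proves \eqref{strict} for large $\kappa$.

We now increase $\tau$ from $a/2$ to $b$ and compare $u$ with $w_\tau$ on $\{|x|\geqslant a-h\}$. Initially $u\leqslant0<w_\tau$. Suppose that there is a first $\tau$ with $u(x)=w_\tau(x)$ at some point of this set. Then $|x|\leqslant\tau$, because $u\leqslant0$. Also $|x|>a$, since otherwise $u(x)<\kappa\sigma_b(a-h)\leqslant\kappa\sigma_\tau(|x|)\leqslant w_\tau(x)$. Therefore $u-w_\tau$ has a local maximum at $x$, and
$$0\leqslant\Delta u(x)+f(u(x))\leqslant\Delta w_\tau(x)+f(w_\tau(x))<0,$$
a contradiction. So $u\leqslant w_b$, and \eqref{psi} completes the proof.
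\end{proof}

We deduce two growth criteria. The first is crude but holds in every dimension.

\begin{lemma}\label{crude}
There are constants $r_1$ and $C_1$ such that the following holds for $r\geqslant r_1$.
\begin{enumerate}[(a)]
\item If $\mu(B_r)\geqslant C_1r^n$, then $H(r)$ holds.
\item If $\mu(B_{r'/2})\geqslant C_1(r')^{n-1}$ for all $r'\geqslant r$, then $H(r)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lin} on $B_{2r}$ with $F=\frac14$, together with (G1), gives $u\leqslant r^2-cr^{2-n}\mu(B_r)$ on $B_r$. This proves (a).

For (b), suppose that $H(r)$ holds. Lemma \ref{lin} and (G1) give $u\leqslant1-cC_1r$ on $B_{r/2}$. Fix a value of $\kappa$ allowed in Lemma \ref{wall}, taking $\kappa=2$ when $h$ is small. If $C_1$ is large, that lemma applies with $a=r/2$ and $b=2r$. It yields $u\leqslant-cr$ on $B_{3r/2}$, so $H(3r/2)$ holds. Repeating this gives $H$ at arbitrarily large radii, which is impossible.
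\end{proof}

The second criterion loses nothing in the constant. It is stated in terms of the sampled points $p$, with vortices at $\hat p$.

\begin{lemma}\label{sharp}
Let $n=2$ and $\kappa>1$. There are $\theta>0$ and finitely many bounded functions $\Phi_l\geqslant0$, vanishing outside the unit disc, with
$$\int_{\R^2}\frac{\Phi_l(y)}{|y|}dy\geqslant\frac1\kappa,$$
and with the following property. If $h$ is small, $r$ is large and
\begin{equation}\label{cond}
4\pi\sum_p\Phi_l(p/r)\geqslant\kappa^2r\quad\text{for all }l,
\end{equation}
then $H(r)$ implies $H((1+\theta)r)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and then $\theta>0$ so small that
\begin{equation}\label{choice}
\frac{(1+2\theta)(\delta+2\theta)}{1-\delta}<\kappa\delta,\qquad 1+2\theta\leqslant4(1-\delta).
\end{equation}
Since $\Delta_0|x|=1/|x|$, we have $\int G(x,y)|y|^{-1}dy=1-|x|\geqslant\delta$ on $B_{1-\delta}$. The continuous functions $\Phi=(\min\{G,M\}-1/M)_+$ increase to $G$ as $M\to\infty$. By Dini's theorem we can fix $M$ such that $\int\Phi(x,y)|y|^{-1}dy>\delta/\kappa$ for all $x\in B_{1-\delta}$. Cover $B_{1-\delta}$ by finitely many sufficiently small subsets $V_l$, and put $\Phi_l=\delta^{-1}\inf_{x\in V_l}\Phi(x,\cdot)$. These functions have the required integrals.

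For large $r$ and $x/r\in V_l$, (G2) gives $G_r(x,\hat p)\geqslant\delta\Phi_l(p/r)$ for all $p$. So $H(r)$, \eqref{cond} and Lemma \ref{lin} imply
$$u\leqslant1-\kappa^2\delta r\quad\text{on }B_{(1-\delta)r}.$$
Take $a=(1-\delta)r$ and $b=(1+2\theta)r$. Then $\sigma_b(a)=-b(b-a)/a$, and \eqref{choice} shows that Lemma \ref{wall} applies for large $r$. It gives $u\leqslant-\kappa\theta r+C$ for $a\leqslant|x|\leqslant(1+\theta)r$. The two bounds imply $H((1+\theta)r)$.
\end{proof}

\subsection{The probability of nucleation}
Let $\Pi$ be a Poisson process of intensity $\rho=1/R$.

\begin{lemma}\label{nucleus}
Let $n=2$ and $\epsilon>0$. If $h$ is small and $R$ is large, there is an event $A$, depending only on $\Pi\cap B_{R^3}$, such that
$$\PP(A)\geqslant e^{-(1+\epsilon)R/16\pi}.$$
On $A$, every nonpositive solution whose vortices include those given by $\Pi$ satisfies $H(r)$ for some $r\geqslant R^3$.
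\end{lemma}

\begin{proof}
Fix $\kappa>1$ and $\epsilon'>0$. Let $r_0$ be a large constant. Let $A$ be the event that $\Pi(B_{r_0/2})\geqslant C_1r_0^2$ and that \eqref{cond} holds for all $r=(1+\theta)^ir_0\leqslant R^3$, $i\geqslant0$. The last assertion follows from Lemma \ref{crude}(a) and Lemma \ref{sharp}.

Let $\QQ$ correspond to the intensity
$$\tilde\rho(y)=\max\Big\{\rho,\frac{\kappa^4}{4\pi|y|}\Big\}+K\one_{B_{r_0/2}}(y).$$
Under $\QQ$, the left side of \eqref{cond} has mean at least $\kappa^3r$. Its variance is at most $C$ times its mean, since $\Phi_l$ is bounded. By Chebyshev's inequality, \eqref{cond} fails with $\QQ$-probability at most $C/r$. The sum over all scales is at most $C/r_0$. Choosing first $r_0$ and then $K$ large, independently of $R$, we get $\QQ(A)\geqslant1-\epsilon'$.

With $r_*=\kappa^4R/4\pi$, the relative entropy is
$$\Ent=\frac{\kappa^4}2\int_0^{r_*}\Big(\log\frac{r_*}r-1+\frac r{r_*}\Big)dr+O(\log R)=\frac{\kappa^8R}{16\pi}+O(\log R).$$
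Now apply \eqref{ent}, with $\kappa$ close to $1$ and $\epsilon'$ small.
\end{proof}

On a torus $T$ of side much larger than $R^3$, let $\mathcal G$ be the event that the periodically extended vortices given by $\Pi$ satisfy
$$\mu(z+B_{r/2})\geqslant C_1r^{n-1}\quad\text{for all }z\in X\text{ and }r\geqslant R^3.$$
Partition $T$ into congruent parallelepipeds with sides comparable to $R^2$. If each contains at least half its expected number of points, then $\mu(z+B_{r/2})\geqslant cr^n/R$ for $r\geqslant R^3$. So for large $R$, Chernoff's bound gives
\begin{equation}\label{global}
\PP(\mathcal G^c)\leqslant C|T|e^{-cR^{2n-1}}.
\end{equation}

\begin{prop}\label{lower}
In the situation of Theorem \ref{main1}, for every $\beta,\epsilon>0$ and all large $N$,
$$\PP(\text{\eqref{CS} has no solution})\geqslant1-\exp\big(-N^{1-\frac\beta{16\pi}-\epsilon}\big)-e^{-c(\log N)^3}.$$
\end{prop}

\begin{proof}
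Let $\epsilon'>0$ and $R=\beta\log N/(1-\epsilon')$. By \eqref{scal}, the sampled points contain a Poisson process of intensity $1/R$, except with probability $e^{-cN}$. The torus contains $c|T|/R^6$ disjoint discs of radius $R^3$ centred in $X$. The corresponding translates of the event $A$ of Lemma \ref{nucleus}, taken with $\epsilon'$, are independent. The probability that none of them occurs is at most
$$\exp\big(-c|T|R^{-6}e^{-(1+\epsilon')R/16\pi}\big)\leqslant\exp\big(-N^{1-\frac\beta{16\pi}-\epsilon}\big)$$
if $\epsilon'$ is small. If one of them occurs and $\mathcal G$ holds, Lemma \ref{crude}(b) shows that there is no solution. It remains to use \eqref{global}.
\end{proof}

\section{Existence theorems for the Chern-Simons equation}\label{sec4}

In this section $n=2$, $X$ is compact, $h\leqslant1$, and the injectivity radius of $T$ is large. If $h=0$, we assume that the vortices are distinct, which holds almost surely, and we only use times $t>0$. Vortices are labelled, so two vortices at the same lattice site count as different.

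\subsection{The size of droplets}
Fix $\eta\in(0,\frac14)$, to be chosen below. A \emph{droplet} at time $t$ is a connected component of $\{x\in X:u_t(x)<-\eta\}$. On a lattice, connectedness refers to the graph. Put
$$\gamma=\min\Big\{\eta,\ \frac18\min_{[-2\eta,-\eta]}f\Big\}.$$

\begin{lemma}\label{nondeg}
Let $u=u_t$.
\begin{enumerate}[(a)]
\item For every $\eta'>0$, each component of $\{u<-\eta'\}$ contains a vortex.
\item Every point of a droplet $D$ is within distance $2$ of a point of $D$ that is a vortex or satisfies $u\leqslant-\eta-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a component without vortices, $u$ attains a finite minimum. There $\Delta u\geqslant0$ and $f(u)>0$, contrary to \eqref{super}. This proves (a).

Suppose that (b) fails at $x$. Then $\Delta u\leqslant-8\gamma$ on $D'=\{y\in D:|y-x|<1\}$, so $z(y)=u(y)+\gamma|y-x|^2$ is strictly superharmonic on $D'$. At a boundary point $y$ of $D'$, either $y\notin D$ and $u(y)\geqslant-\eta$, or $y\in D$, $1\leqslant|y-x|\leqslant2$ and $u(y)>-\eta-\gamma$. In both cases $z(y)\geqslant-\eta$. But $z(x)<-\eta$, contrary to the minimum principle.
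\end{proof}

In particular there are finitely many droplets.

\begin{definition}
An \emph{atom} at time $t$ is a droplet, or a single vortex that lies in no droplet. Two atoms are adjacent if their distance is at most $5$. A \emph{block} is a nonempty family of atoms at one time that is connected for this adjacency. We identify a block with the union of its atoms, and its vortices are those belonging to its atoms.
\end{definition}

The next lemma is the key estimate.

\begin{lemma}\label{area}
For every $\epsilon>0$ there are $\eta,h_1,K,C>0$ with the following property. Let $h\leqslant h_1$, and let $Z$ be a block with $k$ vortices whose diameter is at most half the injectivity radius of $T$. Then
$$\diam Z\leqslant Kk,\qquad|Z^{(s)}|\leqslant(1+\epsilon)4\pi k^2+C(ks+s^2)\quad\text{for all }s\geqslant1.$$
\end{lemma}

\begin{proof}
We regard $Z$ as a subset of the plane. Let $S$ be its set of vortices, $D$ the union of its droplets, and $u=u_t$. Put $\alpha=e^{-\eta/2}$ and $g(v)=v(\alpha^2-v^2)$. Define $v=e^{u/2}$ on $D$ and $v=\alpha$ elsewhere. On a lattice, we cut each square along a diagonal and extend $v$ affinely to the triangles.

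\emph{Step 1. We show that}
\begin{equation}\label{energy}
\mathcal E:=\int_{\R^2}\big(4|\nabla v|^2+g(v)^2\big)\leqslant(1+C'h)4\pi k,
\end{equation}
\emph{where $C'$ is an absolute constant.} We multiply \eqref{super} by $\varphi=\alpha^2-v^2$. This function vanishes outside $D$ and satisfies $0\leqslant\varphi\leqslant1$ and $\varphi f(u)\geqslant g(v)^2$.

For $h=0$, integrate by parts over $D$ with small discs around the vortices removed. As the discs shrink, each contributes at most $4\pi$. Since $-\nabla\varphi\cdot\nabla u=4|\nabla v|^2$, we obtain \eqref{energy}.

For $h>0$, summation by parts gives
$$\sum_{\text{edges }xy}(v(y)^2-v(x)^2)(u(y)-u(x))+h^2\sum_xg(v(x))^2\leqslant4\pi k.$$
Each edge term is at least $4(v(y)-v(x))^2$. For edges inside $D$ this is the inequality $(e^a-e^b)(a-b)\geqslant4(e^{a/2}-e^{b/2})^2$. If $x\in D$ and $y\notin D$, we first use $u(y)\geqslant-\eta$. Moreover $\sum_{\text{edges}}(v(y)-v(x))^2=\int|\nabla v|^2$. Let $\bar v$ be the value of $v$ at the nearest lattice point. Then $h^2\sum_x g(v(x))^2=\|g(\bar v)\|_2^2$ and $\|v-\bar v\|_2\leqslant Ch\|\nabla v\|_2$. As $g$ is $2$-Lipschitz on $[0,1]$, \eqref{energy} follows.

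\emph{Step 2. We find a sublevel set with sharp area and controlled perimeter.} Let $\ell(\tau)$ be the length of $\{v=\tau\}$. By the coarea formula,
\begin{equation}\label{coarea}
\mathcal E\geqslant4\int g(v)|\nabla v|=4\int_0^\alpha g(\tau)\ell(\tau)\,d\tau.
\end{equation}
For $\eta\leqslant\tau<\alpha$ the isoperimetric inequality gives $\ell(\tau)^2\geqslant4\pi|\{v<\eta\}|$. Also $4\int_\eta^\alpha g=(\alpha^2-\eta^2)^2$. Therefore
$$|\{v<\eta\}|\leqslant\frac{(1+C'h)^2}{(\alpha^2-\eta^2)^4}\,4\pi k^2\leqslant(1+\epsilon)4\pi k^2$$
once $\eta$ and $h_1$ are small. We now fix $\eta$, and allow the constants to depend on it.

By \eqref{coarea} there is a regular value $\tau\in(\alpha e^{-\gamma/2},\alpha e^{-\gamma/4})$ with $\ell(\tau)\leqslant Ck$. On a lattice, regular means that $\tau$ is not a value at a vertex. Put $U=\{v<\tau\}$. Its boundary consists of finitely many disjoint smooth or polygonal Jordan curves. Since $g\geqslant c$ on $[\eta,\tau]$, \eqref{energy} gives
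$$|U|\leqslant(1+\epsilon)4\pi k^2+Ck.$$

\emph{Step 3. We pass from $U$ to $Z$.} Lemma \ref{nondeg}(b) gives $Z\subset(U\cup S)^{(2)}$. Every component of $U$ contains a component of $\{x\in X:u<2\log\tau\}$ lying in $D$. By Lemma \ref{nondeg}(a), it contains a vortex of $S$. Thus $U\cup S$ has at most $k$ components, and each of them meets $Z$.

Since $Z$ is a block, these components form a connected graph when we join those at distance less than $10$. Choose a spanning tree. Add to $U$ one disc around each vortex and one connecting disc for each edge of the tree, with generic radii in $(10,11)$. We obtain a connected open set $W$ with
$$Z\subset W^{(2)},\qquad|W|\leqslant|U|+Ck.$$
Its boundary consists of disjoint piecewise smooth Jordan curves of total length at most $Ck$. In particular $\diam Z\leqslant Kk$ for a constant $K$.

Let $\ell_0$ be the length of the outer curve of $W$, and $\ell_1,\ell_2,\ldots$ the lengths of the curves bounding its holes. The $s$-neighbourhood of a curve of length $\ell_i$ has area at most $C(\ell_is+s^2)$, and the region that the curve encloses has area at most $\ell_i^2$. Hence
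$$|W^{(s)}\setminus W|\leqslant C(\ell_0s+s^2)+\sum_{i\geqslant1}\min\{C(\ell_is+s^2),\ell_i^2\}\leqslant C(ks+s^2).$$
Applying this with $s+2$ in place of $s$ completes the proof.
\end{proof}

\subsection{The history of the mergers}
The following existence criterion is deterministic.

\begin{prop}\label{list}
Let $\epsilon>0$, and let $h_1,K$ be as in Lemma \ref{area}. Let $h\leqslant h_1$, let $R$ be large, and let the injectivity radius of $T$ be at least $R^2$. If \eqref{eq} has no solution, then there are $\lceil R\rceil$ different vortices $q_1,\ldots,q_{\lceil R\rceil}$, in a set of diameter at most $2KR+5$, such that
\begin{equation}\label{listeq}
\big|\{q_1,\ldots,q_m\}^{(2R^{2/3})}\big|\leqslant(1+\epsilon)4\pi m^2+R^{7/4}\quad\text{for }1\leqslant m\leqslant\lceil R\rceil.
\end{equation}
\end{prop}

\begin{proof}
On a lattice put $t_0=0$, so that there are no droplets at time $t_0$. If $h=0$, take $t_0>0$ so small that each droplet of $u_{t_0}=t_0u_1$ has diameter at most $1$ and contains exactly one vortex. By Lemma \ref{flow} and the uniform continuity of $e^{u_t}$, we can choose times $t_0<t_1<\cdots<t_I$ such that $X$ is a single droplet at time $t_I$ and
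\begin{equation}\label{step}
\{u_{t_i}\leqslant-\eta-\gamma\}\subset\{u_{t_{i-1}}<-\eta\}\quad\text{for }1\leqslant i\leqslant I.
\end{equation}
We build a finite tree of blocks, with root $X$ at time $t_I$, by the following rules.
\begin{enumerate}[(i)]
\item A block with at least two atoms has two children. They are the blocks obtained by deleting one edge from a spanning tree of its adjacency graph.
\item A block consisting of one droplet $D$ at time $t_i$, $i\geqslant1$, has one child. It is the family $Z'$ of atoms at time $t_{i-1}$ that are contained in $D$.
\item Every other block is a leaf. It has exactly one vortex and diameter at most $1$.
\end{enumerate}
In (ii), the family $Z'$ has the same vortices as $D$, because $u_t$ is monotone. By Lemma \ref{nondeg}(b) and \eqref{step}, every point of $D$ is within distance $2$ of $Z'$. Any two points of $D$ are joined by a chain in $D$ with steps of length at most $1$. So $Z'$ is indeed a block.

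The vortices of a block are thus the leaves below it. If all children of a block have diameter at most $d$, then the block has diameter at most $2d+5$. Descend from the root, always choosing a child of largest diameter. We reach a block $Z^*$ with
$$KR\leqslant\diam Z^*\leqslant2KR+5.$$
Lemma \ref{area} applies to $Z^*$ and to all its descendants. In particular $Z^*$ has at least $R$ vortices.

List the vortices of $Z^*$ depth first, at each branching visiting first a child with the largest number of vortices. We claim that the first $m$ vortices form a disjoint union of the vortex sets of at most $1+\log_2m$ blocks. To see this, start at $Z^*$. If the current block has exactly $m$ vortices, take it and stop. If not, and its first child has at least $m$ vortices, pass to that child. Otherwise its children have $k'\geqslant k''$ vortices with $k'<m<k'+k''$. Take the first child, and continue in the second with $m-k'$ in place of $m$. Since $m-k'<k''\leqslant k'$, the target has been at least halved. This proves the claim.

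Let these blocks have $k_1,k_2,\ldots$ vortices, so that $\sum k_i=m$. By Lemma \ref{area}, the $s$-neighbourhood of the first $m$ vortices has area at most
$$\sum_i\big((1+\epsilon)4\pi k_i^2+C(k_is+s^2)\big)\leqslant(1+\epsilon)4\pi m^2+Cms+Cs^2(1+\log_2m).$$
For $s=2R^{2/3}$ and $m\leqslant\lceil R\rceil$, the last two terms are $O(R^{5/3})$. This proves \eqref{listeq}.
\end{proof}

\subsection{The proof of Theorem \ref{main1}}

\begin{prop}\label{upper}
In the situation of Theorem \ref{main1}, for every $\beta>0$,
$$\PP(\text{\eqref{CS} has no solution})\leqslant N^{1-\frac\beta{16\pi}+o(1)}.$$
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and put $R=\beta\log N/(1+\epsilon)$. Except with probability $e^{-cN}$, the sampled points are contained in a Poisson process $\Pi$ of intensity $\rho=1/R$. Fix an integer $J$ with $\frac1J\sum_{j=1}^{J-1}\frac j{j+1}\geqslant1-\epsilon$, and put
$$m_*=\frac R{8\pi(1+2\epsilon)},\qquad m_j=\Big\lceil\frac{jm_*}J\Big\rceil\quad(1\leqslant j<J).$$

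Suppose that there is no solution, and take the vortices $q_i$ of Proposition \ref{list}. Choose a point $z$ within distance $1$ of $q_1$ from a fixed $1$-net of $T$ with at most $C|T|$ points. Cover the disc of radius $3KR$ about $z$ by a grid of $O(R^{2/3})$ squares of side $R^{2/3}$. Let $E_j$ be the union of the squares containing the sampled points that correspond to $q_1,\ldots,q_{m_j}$. Then $E_1\subset\cdots\subset E_{J-1}$, and for large $R$, \eqref{listeq} gives
\begin{equation}\label{Ej}
\Pi(E_j)\geqslant\frac{jm_*}J,\qquad\rho|E_j|\leqslant\frac{m_*}2\Big(\frac jJ\Big)^2\quad(1\leqslant j<J).
\end{equation}
The number of possible choices of $z$ and of the sets $E_j$ is at most $C|T|e^{O(R^{2/3})}$.

Fix one choice that satisfies the area bounds in \eqref{Ej}. Put $\theta=\sum_{j<J}\log(1+\frac1j)\one_{E_j}$. Since the sets are nested,
$$e^\theta-1=\sum_{j<J}\frac J{j(j+1)}\one_{E_j},\qquad\text{so}\qquad\rho\int(e^\theta-1)\leqslant\frac{m_*}{2J}\sum_{j<J}\frac j{j+1}.$$
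On the other hand, the counting bounds in \eqref{Ej} and the inequality $\log(1+\frac1j)\geqslant\frac1{j+1}$ imply
$$\sum_{p\in\Pi}\theta(p)\geqslant\frac{m_*}J\sum_{j<J}\frac j{j+1}.$$
By \eqref{laplace} and Markov's inequality, this has probability at most $e^{-(1-\epsilon)m_*/2}$. Summing over all choices, we find that the probability of non-existence is at most
$$e^{-cN}+C|T|\exp\Big(-\frac{(1-\epsilon)R}{16\pi(1+2\epsilon)}+O(R^{2/3})\Big).$$
Since $|T|=\beta N\log N$ and $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (a) follows from Propositions \ref{lower} and \ref{upper}, and part (b) from Proposition \ref{lower}. Existence of a solution implies $\lambda_c\leqslant\lambda$, and non-existence implies $\lambda_c\geqslant\lambda$. Taking $\beta$ arbitrarily close to $16\pi$ on either side gives the convergence in probability.
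\end{proof}

\section{The Chern-Simons equation at fixed coupling}\label{sec5}

Now $h$ is fixed. Let $r_1$ and $C_1$ be as in Lemma \ref{crude}.

\begin{lemma}\label{crudeprob}
Let the vortices be given by a Poisson process of intensity $1/R$ in $\R^n$. There is a constant $C_2$, independent of $R$, such that the event
$$A_0=\{\mu(B_{r_1})\geqslant C_1r_1^n,\ \ \mu(B_{r/2})\geqslant C_1r^{n-1}\text{ for all }r\geqslant r_1\}$$
has probability at least $\exp(-C_2(1+R^{n-1}))$.
\end{lemma}

\begin{proof}
Take $\tilde\rho(y)=\max\{1/R,K/|y|\}$. Under $\QQ$, the variable $\Pi(B_r)$ is Poisson with mean at least $cKr^{n-1}$. Chebyshev's inequality at dyadic radii gives $\QQ(A_0)\geqslant\frac12$ for a large constant $K$. Also
$$\Ent\leqslant\int_{|y|<KR}\frac K{|y|}\log\frac{KR}{|y|}\,dy=CK^nR^{n-1}.$$
The lemma follows from \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
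(b) By Lemma \ref{crudeprob} and ergodicity, almost surely some translate of $A_0$ occurs. Then Lemma \ref{crude} excludes nonpositive solutions.

(a) The right side of \eqref{eq} at $x$ is $4\pi\nu_x/\lambda$. If $\lambda\geqslant16\pi\nu_*$, it is at most $\frac14=f(-\log2)$. The iteration \eqref{iter} is then well defined in $l^\infty(h\Z^n)$, and by induction $0\geqslant u_k\geqslant u_{k+1}\geqslant-\log2$. Its pointwise limit is a solution.

If $\lambda<16\pi\nu_*$, choose an integer $\nu$ with $\PP(\nu_0\geqslant\nu)>0$ and $c_0=4\pi\nu/\lambda-\frac14>0$. Suppose that $\nu_x\geqslant\nu$ for all $x\in B_{2r}$. Every nonpositive solution then satisfies $\Delta u\geqslant c_0$ on $B_{2r}$. Hence $u\leqslant\frac{c_0}{2n}(|x|^2-4r^2)$ there, and $H(r)$ holds if $r$ is large. By the strong law of large numbers, the hypothesis of Lemma \ref{crude}(b) holds with positive probability for large $r$. Both events are increasing, so by Harris' inequality their intersection has positive probability. By ergodicity, almost surely a translate of it occurs. Then there is no nonpositive solution.
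\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Non-existence.} Define $R$ by $C_2(1+R^{n-1})=\log L$. If $C_*$ is large, then $N\geqslant2|T|/R$. So with probability tending to $1$, the sampled points contain a Poisson process of intensity $1/R$. Keep in $A_0$ only the conditions with $r\leqslant R^3$. The resulting event depends only on the points in $B_{R^3}$ and has probability at least $1/L$. It has $cL^n/R^{3n}$ independent translates, so one of them occurs with probability tending to $1$. By \eqref{global}, so does $\mathcal G$. Lemma \ref{crude} then excludes a solution.

\emph{Existence.} Suppose that there is no solution. By Lemma \ref{flow}, each site has a first time at which $u_t=-1$. List the sites in order of these times, breaking ties arbitrarily. Let $D$ be a component of an initial segment of the list, and let $b(D)$ be the number of edges leaving $D$. At the time $t$ of the last site in the segment, $u_t\leqslant-1$ on $D$ and $u_t\geqslant-1$ at the neighbours outside $D$. Summing \eqref{super} over $D$ gives
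$$\sum_{x\in D,\ y\notin D,\ x\sim y}(u_t(y)-u_t(x))+h^2\sum_{x\in D}f(u_t(x))\leqslant4\pi\mu(D).$$
All terms are nonnegative. For each edge in the first sum, either $u_t(y)-u_t(x)\geqslant1$ or $f(u_t(x))\geqslant f(-2)$. Therefore
\begin{equation}\label{bdry}
\mu(D)\geqslant c\,b(D).
\end{equation}

Put $m=\lceil(n+1)\log L\rceil$ and add the sites one at a time. Each step joins one site to at most $2n$ earlier components. Measure diameters in the maximum norm, in units of $h$. A finite connected subset of $\Z^n$ has diameter less than its number of boundary edges. So, by induction, as long as all components have $b<m$, they have diameter less than $m$, and the next component has diameter at most $2m+2$ and lifts to the infinite lattice. The last component is the whole torus. Hence there is a first component $D$ with $b(D)\geqslant m$. It lifts to the infinite lattice and satisfies $b(D)\leqslant4nm$.

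Let $\tilde D$ be $D$ with its holes filled. Then $\tilde D$ and its complement are connected, and $b(\tilde D)\leqslant4nm$. By the isoperimetric inequality, $\tilde D$ has at most $Cm^{n/(n-1)}$ sites. By \eqref{bdry}, $\mu(\tilde D)\geqslant cm$. The Peierls estimate, see e.g. \cite{LM98}, says that at most $e^{Cm}$ finite connected sets with connected complement and at most $4nm$ boundary edges contain a given site. A binomial variable of mean $a$ is at least $k$ with probability at most $(ea/k)^k$ when $k\geqslant a$. Thus, for small $c_*$, the probability that such a set $\tilde D$ exists is at most
$$L^ne^{Cm}\big(CNL^{-n}m^{\frac1{n-1}}\big)^{cm}\leqslant L^ne^{-m}\leqslant\frac1L.\qedhere$$
\end{proof}

\end{document}
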